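\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{\LARGE Output controllability with sparse inputs:\\ an exact test and the sharp number of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with discrete-time linear systems in which at most $s$ input channels can be active at each instant. A necessary condition and a different sufficient condition are known for the output controllability of such systems, and an exact characterization has been posed as an open problem. We solve this problem. The output is controllable with $s$-sparse inputs if and only if, for every finite set $T$ of instants, the combinations of outputs whose impulse response vanishes outside $T$ form a space of dimension at most $s\,|T|$. Only the instants below a threshold given by the Jordan structure at the origin need to be considered, and none of the remaining inequalities can be dropped. We also show that, when the test is passed, every transfer can be completed in $\mu+\lfloor (r-\mu)/s\rfloor$ steps, where $r$ is the dimension of the reachable subspace and $\mu$ is the controllability index. This bound is attained for all values of $r$, $\mu$ and $s$. The least admissible sparsity and a shortest actuator schedule can be computed in polynomial time.
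\end{abstract}

\section{Introduction}

Classical controllability theory assumes that all the actuators of a system can be used at the same time. In networked systems this is often not the case, and only a few channels can be served at each instant. This has led to the theory of $s$-sparse control, in which every input vector has at most $s$ nonzero entries, whose positions may change with time. We refer to \cite{Survey} for a recent survey.

The starting point of this theory is the paper \cite{JM}. It shows that the state of $x(t+1)=A\,x(t)+B\,u(t)$ is controllable with $s$-sparse inputs if and only if $(A,B)$ is reachable and $s\ge \dim\ker A$. The same paper gives upper bounds on the number of steps required. Algorithms for choosing the active channels were then developed in \cite{BJT,KSJM}.

In many applications only an output $y=C\,x$ has to be steered. Without sparsity constraints, this is possible exactly when $C$ maps the reachable subspace $\cR$ onto the output space \cite{KS}. The sparse case was studied by Joseph \cite{Joseph} in terms of the integers
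\[
\gamma_k=\dim C A^k\,\cR-\dim C A^{k+1}\,\cR,\qquad k\ge 0 .
\]
For an output controllable system with $m$ inputs, it is shown there that
\begin{equation}\label{eq:joseph}
s\ \ge\ \max_{k}\ \frac{\gamma_0+\dots+\gamma_k}{k+1}\ \ \text{is necessary},
\qquad
s\ \ge\ \min\Big\{m,\ \max_k \gamma_k\Big\}\ \ \text{is sufficient}.
\end{equation}
The two thresholds coincide when $C=I$, but in general they can be far apart. The survey \cite{Survey} lists a complete necessary and sufficient characterization as an open problem, and attributes the difficulty in part to the lack of a Hautus-type test for output controllability.

The purpose of this paper is to give this characterization, together with the sharp bound on the duration of the transfer. Loosely speaking, one has to select $s$ columns from each Markov parameter $CA^kB$ so that the selected columns span the output space. We show that this infinite selection problem splits into two parts. Let $\kappa$ be the size of the $(s+1)$-th largest Jordan block at the origin of the restriction of $A$ to $\cR$. Over the inputs that precede the last $\kappa$, sparsity costs time but does not reduce what can be reached. Over the last $\kappa$ inputs, the selection is governed by a min--max formula.

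The resulting test contains both conditions in (\ref{eq:joseph}) and explains the gap between them: no test based on the integers $\gamma_k$ alone can be exact. The same construction gives the bound $\mu+\lfloor (r-\mu)/s\rfloor$ on the number of steps, which is best possible already for state controllability. We conclude by showing that the test can be run in polynomial time, whereas two close variants of the problem are NP-hard.

The tools are classical. The min--max formula is an instance of the theorems of Rado \cite{Rado} and Edmonds \cite{Edmonds}. Matroids have long been used in systems theory \cite{Murota}, and they also appear in the greedy scheduling method of \cite{KSJM}. Our construction selects chains $b,Ab,A^2b,\dots$ as in the canonical forms of \cite{Luenberger}, and its length is estimated in the manner of Graham's analysis of list scheduling \cite{Graham}.

\textbf{Notation:} We write $\N=\{0,1,2,\dots\}$ and $[K]=\{0,\dots,K-1\}$, with $[0]=\emptyset$. The cardinality of a set $T$ is $|T|$. The image and the kernel of a matrix $M$ are $\im M$ and $\ker M$, and $\cV^\perp$ is the orthogonal complement of a subspace $\cV$. If $\cV$ is $A$-invariant, $A\,|\,\cV$ is the restriction of $A$ to $\cV$.

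\section{Geometric preliminaries}

Consider the system
\[
\Sigma:\qquad x(t+1)=A\,x(t)+B\,u(t),\qquad y(t)=C\,x(t),\qquad t\in\N,
\]
with $A\in\R^{n\times n}$, $B\in\R^{n\times m}$ and $C\in\R^{p\times n}$. We assume that $B\neq0$, we denote its columns by $b_1,\dots,b_m$, and we let $\cB=\im B$. A system with output $C\,x+D\,u$ is brought to this form by adjoining the state $\eta(t+1)=C\,x(t)+D\,u(t)$ and taking $\eta$ as the output.

The reachable subspace is $\cR=\sum_{k\in\N}A^k\cB$, and $r=\dim\cR$. The \emph{controllability index} $\mu$ is the least integer such that $\cR=\cB+A\cB+\dots+A^{\mu-1}\cB$. Thus $1\le\mu\le r$. The subspaces $\cR_k=A^k\cR$ form a non-increasing sequence and satisfy
\begin{equation}\label{eq:Rk}
\cR_k=A^k\cB+\cR_{k+1}=\sum_{i\ge k}A^i\cB=\sum_{i=k}^{k+\mu-1}A^i\cB .
\end{equation}
The integer $\delta_k=\dim\cR_k-\dim\cR_{k+1}$ is the number of Jordan blocks of $A\,|\,\cR$ with eigenvalue zero and size greater than $k$. In particular, $\delta_0\ge\delta_1\ge\dots$. We denote by $\nu$ the least $k$ such that $\delta_k=0$.

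Let an integer $s\ge1$ be given. We define
\begin{equation}\label{eq:kappa}
\kappa=\min\{k\in\N\,|\,\delta_k\le s\},
\qquad
K^\star=\mu+\Big\lfloor\frac{r-\mu}{s}\Big\rfloor .
\end{equation}
Hence $\kappa$ is the size of the $(s+1)$-th largest Jordan block of $A\,|\,\cR$ at the origin, and $\kappa=0$ if there are at most $s$ such blocks. Clearly $\kappa\le\nu$ and $K^\star\le r$. Since $\delta_k>s$ for $k<\kappa$, we have
\begin{equation}\label{eq:dimRk}
\dim\cR_\kappa\le r-s\,\kappa .
\end{equation}

Finally, for a finite set $T\subset\N$ we define
\[
\cW_T=\sum_{k\in\N\setminus T}A^k\cB,
\qquad
\cZ_T=(C\,\cW_T)^\perp=\{z\in\R^p\,|\,z^\top CA^kB=0\ \text{ for all }k\notin T\}.
\]
The subspace $\cZ_T$ consists of the combinations $z^\top y$ of the outputs whose Markov parameters vanish outside $T$. Equivalently, the transfer function $z^\top C(\lambda I-A)^{-1}B$ contains only the powers $\lambda^{-k-1}$ with $k\in T$. Notice that $\cW_\emptyset=\cR$.

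\section{Scheduling preliminaries}

An input is \emph{$s$-sparse} if every $u(t)$ has at most $s$ nonzero entries. As in \cite{Joseph}, we say that $\Sigma$ is \emph{$s$-sparse output controllable} if, for all $x(0)\in\R^n$ and $y_f\in\R^p$, there exist $K\ge1$ and an $s$-sparse input such that $y(K)=y_f$. In view of
\begin{equation}\label{eq:response}
y(K)=CA^Kx(0)+\sum_{k=0}^{K-1}CA^kB\,u(K-1-k),
\end{equation}
it is convenient to count time backwards from the final instant. We call $k$ the \emph{lag} of the input $u(K-1-k)$.

A \emph{schedule} of length $K$ is a list $\sigma=(\sigma_0,\dots,\sigma_{K-1})$ of subsets of $\{1,\dots,m\}$, each with at most $s$ elements. The set $\sigma_k$ contains the channels that may be used at lag $k$. We let
\[
\cS_\sigma=\spn\{A^kb_j\,|\,k\in[K],\ j\in\sigma_k\},
\]
and we denote by $\varrho_s(K)$ the maximum of $\dim C\cS_\sigma$ over the schedules of length $K$. This number is non-decreasing in $K$, because a schedule can be extended by empty sets. We define $\varrho_s=\max_K\varrho_s(K)$.

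\begin{lemma}\label{lem:schedule}
The system $\Sigma$ is $s$-sparse output controllable if and only if $\varrho_s=p$. All the transfers can be carried out in exactly $K$ steps if and only if $\varrho_s(K)=p$.
\end{lemma}

\begin{IEEEproof}
If $C\cS_\sigma=\R^p$ for a schedule $\sigma$ of length $K$, then (\ref{eq:response}) shows that $y(K)$ can be assigned arbitrarily for every $x(0)$. Conversely, the set of outputs that can be reached from $x(0)=0$ in $K$ steps is the union of the subspaces $C\cS_\sigma$ over the finitely many schedules of length $K$. Both statements follow, since $\R^p$ is not a countable union of proper subspaces.
\end{IEEEproof}

The only external result that we need for the test is the matroid intersection theorem.

\begin{theorem}[\cite{Edmonds}, see also {\cite[Ch.~41]{Schrijver}}]\label{th:edmonds}
Consider two matroids on a finite set $E$, with rank functions $r_1$ and $r_2$. The largest cardinality of a set that is independent in both is
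\[
\min_{U\subseteq E}\ \big\{r_1(U)+r_2(E\setminus U)\big\}.
\]
A set of this cardinality can be found with a number of operations and independence tests that is polynomial in $|E|$.
\end{theorem}

We will use it in the following form, which is a version of Rado's theorem \cite{Rado}.

\begin{lemma}\label{lem:rado}
Let $H_0,\dots,H_{K-1}$ be matrices of the same size. The largest dimension of a subspace spanned by selecting at most $s$ columns from each $H_k$ is
\begin{equation}\label{eq:rado}
\min_{T\subseteq[K]}\ \Big\{\dim\sum_{k\in[K]\setminus T}\im H_k+s\,|T|\Big\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The matrices indexed by $T$ contribute at most $s\,|T|$ columns, so that (\ref{eq:rado}) is an upper bound.

To prove that it is attained, let $E_k$ index the columns of $H_k$, and let $E$ be the disjoint union of the $E_k$. Let $r_1(U)$ be the rank of the columns indexed by $U$, and let $r_2(U)=\sum_k\min\{s,|U\cap E_k|\}$. These are rank functions of matroids, and the dimension that we seek is the largest cardinality of a common independent set. Let $U$ attain the minimum in Theorem~\ref{th:edmonds}, and define $T=\{k\,|\,|E_k\setminus U|\ge s\}$. Then
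\[
r_1(U)+r_2(E\setminus U)=r_1(U)+\sum_{k\notin T}|E_k\setminus U|+s\,|T|
\ \ge\ r_1\Big(\bigcup_{k\notin T}E_k\Big)+s\,|T|,
\]
because each element added to $U$ increases $r_1$ by at most one. The right-hand side is one of the terms in (\ref{eq:rado}).
\end{IEEEproof}

\section{Main results}

Lemma~\ref{lem:rado} applies to a fixed horizon, while the definition of controllability places no limit on the horizon. This leaves three questions:
\begin{itemize}
\item at which lags does the sparsity constraint reduce what can be reached?
\item which finite set of conditions decides sparse output controllability, and can this set be reduced?
\item how many steps are needed?
\end{itemize}

The next lemma is the key to all three. It shows that the lags from $\kappa$ onwards generate, with $s$-sparse inputs, everything that they generate with unconstrained inputs, and that they do so before lag $K^\star$.

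\begin{lemma}\label{lem:list}
There exist an integer $e$ with $\kappa\le e\le K^\star$, and sets $\sigma_\kappa,\dots,\sigma_{e-1}\subseteq\{1,\dots,m\}$ with at most $s$ elements each, such that the vectors $A^kb_j$ with $\kappa\le k<e$ and $j\in\sigma_k$ form a basis of $\cR_\kappa$.
\end{lemma}

\begin{IEEEproof}
We construct sets $\sigma_k$ for all $k\ge\kappa$, together with the subspaces
\[
\cV_\kappa=\{0\},\qquad \cV_{k+1}=\cV_k+\spn\{A^kb_j\,|\,j\in\sigma_k\}\subseteq\cR_\kappa .
\]
Each $\sigma_k$ is chosen in two stages.
\begin{enumerate}
\item If $k=\kappa$, we take $\delta_\kappa\le s$ indices $j$ such that the vectors $A^\kappa b_j$ are a basis of $\cR_\kappa$ modulo $\cR_{\kappa+1}$. This is possible by (\ref{eq:Rk}). If $k>\kappa$, we take a maximal subset of $\sigma_{k-1}$ such that the corresponding vectors $A^kb_j$ are independent modulo $\cV_k$.
\item We add further indices, keeping the vectors $A^kb_j$ independent modulo $\cV_k$, until either $|\sigma_k|=s$ or no index can be added.
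\end{enumerate}
By construction,
\begin{equation}\label{eq:growth}
\dim\cV_{k+1}=\dim\cV_k+|\sigma_k|
\qquad\text{and}\qquad
\cV_{\kappa+1}+\cR_{\kappa+1}=\cR_\kappa .
\end{equation}
The first stage also guarantees that
\begin{equation}\label{eq:almost}
A\,\cV_k\subseteq\cV_{k+1}\qquad\text{for all }k\ge\kappa .
\end{equation}
Indeed, this is trivial for $k=\kappa$. For $k>\kappa$, the subspace $A\,\cV_k$ is spanned by $A\,\cV_{k-1}$ and by the vectors $A^kb_j$ with $j\in\sigma_{k-1}$. The former lies in $\cV_k$ by induction, and the latter lie in $\cV_{k+1}$ by the maximality in the first stage.

Let $a$ be the first lag $k\ge\kappa$ with $|\sigma_k|<s$, and let $e\ge a$ be the first with $\sigma_k=\emptyset$. Both exist by (\ref{eq:growth}). At lag $a$ the second stage stopped because no index could be added, so that $A^a\cB\subseteq\cV_{a+1}$. From (\ref{eq:almost}) we obtain
\begin{equation}\label{eq:idle}
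A^k\cB\subseteq\cV_{k+1}\qquad\text{for all }k\ge a .
\end{equation}

We now show that $\cV_e=\cR_\kappa$. Since $\cV_{e+1}=\cV_e$, the inclusions (\ref{eq:almost}) and (\ref{eq:idle}) say that $\cV_e$ is $A$-invariant and contains $A^e\cB$. Hence it contains $\cR_e$. Moreover, (\ref{eq:growth}) and $\cV_{\kappa+1}\subseteq\cV_{e+1}=\cV_e$ give $\cR_\kappa\subseteq\cV_e+\cR_{\kappa+1}$. Applying the powers of $A$, we find $\cR_k\subseteq\cV_e+\cR_{k+1}$ for all $k\ge\kappa$. It follows that $\cR_\kappa\subseteq\cV_e+\cR_e=\cV_e$. By (\ref{eq:growth}), the selected vectors are therefore a basis of $\cR_\kappa$.

It remains to bound $e$. From (\ref{eq:Rk}) and (\ref{eq:idle}) we have $\cR_a\subseteq\cV_{a+\mu}$. In particular, all the vectors $A^{a+\mu}b_j$ lie in $\cV_{a+\mu}$, and so $\sigma_{a+\mu}=\emptyset$. Thus $h=e-a$ satisfies $0\le h\le\mu$. Each lag from $\kappa$ to $a-1$ contributes $s$ basis vectors, and each lag from $a$ to $e-1$ contributes at least one. Using (\ref{eq:dimRk}), we get
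\[
s\,(a-\kappa)+h\le\dim\cR_\kappa\le r-s\,\kappa,
\]
that is, $a\le\lfloor (r-h)/s\rfloor$. The function $h\mapsto h+\lfloor (r-h)/s\rfloor$ is non-decreasing on the integers, and therefore $e=a+h\le K^\star$.
\end{IEEEproof}

We can now determine the largest dimension of a subspace of outputs that can be reached with a single schedule, whether or not the system is output controllable.

\begin{theorem}\label{th:dimension}
For every system $\Sigma$ and every $s\ge1$,
\begin{equation}\label{eq:dimension}
\varrho_s=\varrho_s(K^\star)=\min_{T\subseteq[\kappa]}\ \big\{\dim C\,\cW_T+s\,|T|\big\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $T\subset\N$ be finite and let $\sigma$ be any schedule. The vectors selected at the lags outside $T$ lie in $\cW_T$, and at most $s\,|T|$ vectors are selected at the lags in $T$. Hence
\begin{equation}\label{eq:weak}
\varrho_s\le\dim C\,\cW_T+s\,|T| .
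\end{equation}
Since $\varrho_s(K^\star)\le\varrho_s$, it is enough to find a schedule of length $K^\star$ that attains the minimum in (\ref{eq:dimension}).

Let $\Pi$ be a matrix with $\ker\Pi=C\,\cR_\kappa$, and let $H_k=\Pi\,CA^kB$ for $k\in[\kappa]$. For $T\subseteq[\kappa]$ we have $\cW_T=\cR_\kappa+\sum_{k\in[\kappa]\setminus T}A^k\cB$, so that
\[
\dim C\,\cW_T=\dim C\,\cR_\kappa+\dim\sum_{k\in[\kappa]\setminus T}\im H_k .
\]
By Lemma~\ref{lem:rado}, there exist $\sigma_0,\dots,\sigma_{\kappa-1}$ such that the selected columns of the matrices $H_k$ span a subspace of dimension
\[
\min_{T\subseteq[\kappa]}\big\{\dim C\,\cW_T+s\,|T|\big\}-\dim C\,\cR_\kappa .
\]
We continue this list with the sets of Lemma~\ref{lem:list}, followed by empty sets up to length $K^\star$. The resulting schedule $\sigma$ satisfies $C\cS_\sigma\supseteq C\,\cR_\kappa=\ker\Pi$. Therefore $\dim C\cS_\sigma=\dim C\,\cR_\kappa+\dim\Pi\,C\cS_\sigma$, and this equals the minimum in (\ref{eq:dimension}).
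\end{IEEEproof}

The characterization of sparse output controllability follows.

\begin{theorem}\label{th:test}
The following statements are equivalent:
\begin{enumerate}
\item $\Sigma$ is $s$-sparse output controllable;
\item $\dim\cZ_T\le s\,|T|$ for every finite set $T\subset\N$;
\item for every $T\subseteq[\kappa]$, the matrix $M_T$ obtained by placing side by side the Markov parameters $CA^kB$ with $k\in[\kappa+\mu]\setminus T$ satisfies
\begin{equation}\label{eq:test}
\rank M_T\ \ge\ p-s\,|T| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By definition, $\dim\cZ_T=p-\dim C\,\cW_T$. Hence 1) implies 2) by Lemma~\ref{lem:schedule} and (\ref{eq:weak}). For $T\subseteq[\kappa]$, equation (\ref{eq:Rk}) gives $\im M_T=C\,\cW_T$, so that 2) implies 3). If 3) holds, then $\varrho_s\ge p$ by Theorem~\ref{th:dimension}, and 1) follows from Lemma~\ref{lem:schedule}.
\end{IEEEproof}

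The choice $T=\emptyset$ is the classical condition $C\,\cR=\R^p$. The other inequalities concern only those combinations of outputs whose transfer function has all its poles at the origin. Since $\kappa\le\nu$ for every $s$, Theorem~\ref{th:test} also gives the least admissible sparsity.

\begin{corollary}\label{cor:least}
Let $C\,\cR=\R^p$. The least $s\ge1$ for which $\Sigma$ is $s$-sparse output controllable is $1$ if $\nu=0$, and otherwise it is
\[
s^\star=\max\Big\{1,\ \max_{\emptyset\ne T\subseteq[\nu]}\Big\lceil\frac{\dim\cZ_T}{|T|}\Big\rceil\Big\}.
\]
\end{corollary}

\begin{remark}\label{rem:joseph}
Both conditions in (\ref{eq:joseph}) follow from Theorem~\ref{th:test}. Let $C\,\cR=\R^p$. For $T=[k+1]$ we have $\cW_T=\cR_{k+1}$, so that $\dim\cZ_T=\gamma_0+\dots+\gamma_k$. This gives the necessary condition.

For a general $T$, consider the subspaces $\cZ_T\cap(C\,\cR_k)^\perp$. They increase from $\{0\}$ to $\cZ_T$ as $k$ grows. In passing from $k$ to $k+1$ the dimension increases by at most $\gamma_k$, and by (\ref{eq:Rk}) it does not increase if $k\notin T$. Thus $\dim\cZ_T\le\sum_{k\in T}\gamma_k$. This gives the sufficient condition, since for $s\ge m$ there is no constraint.

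When $C=I$ and $\cR=\R^n$, we have $\gamma_k=\delta_k\le\delta_0=\dim\ker A$, and we recover the criterion of \cite{JM}.
\end{remark}

The necessary condition in (\ref{eq:joseph}) thus tests only the initial segments of $\N$. The next result shows that all the other sets are needed as well.

\begin{theorem}\label{th:irredundant}
Let $q\ge1$.
\begin{enumerate}
\item For every $s\ge1$ and every nonempty $T_0\subseteq[q]$, there is a system with $\kappa=q$ for which (\ref{eq:test}) fails for $T=T_0$ and holds for every other $T\subseteq[q]$.
\item For every $p\ge1$ there are two output controllable systems with the same $A$, the same $B$ and the same sequence $(\gamma_k)$, whose least admissible sparsities are $\lceil p/q\rceil$ and $p$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Consider the shift register with cells $x_0,\dots,x_{q-1}\in\R^p$ given by
\begin{equation}\label{eq:register}
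x_0(t+1)=u(t),\qquad x_k(t+1)=x_{k-1}(t)\quad(1\le k<q),
\end{equation}
with output $y=\sum_{k\in T_0}x_k$. It is reachable, and $A$ has $p$ nilpotent Jordan blocks of size $q$. We have $CA^kB=I_p$ for $k\in T_0$, and $CA^kB=0$ otherwise. Therefore $\cZ_T=\R^p$ if $T\supseteq T_0$, and $\cZ_T=\{0\}$ otherwise.

For the first statement, take $p=s\,|T_0|+1$. Since $p>s$, we have $\kappa=q$. The inequality $\dim\cZ_T\le s\,|T|$ fails for $T=T_0$. It holds for the strict supersets of $T_0$, for which $s\,|T|\ge s\,|T_0|+s\ge p$, and it holds trivially for all the other sets.

For the second statement, notice that $s^\star=\lceil p/|T_0|\rceil$ by Corollary~\ref{cor:least}. If $q-1\in T_0$, then $\gamma_{q-1}=p$ and all the other $\gamma_k$ vanish. It suffices to take $T_0=[q]$ and $T_0=\{q-1\}$.
\end{IEEEproof}

The two systems in the second statement attain the two thresholds in (\ref{eq:joseph}), after rounding.

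\section{Minimum time}

We now turn to the third question. For an $s$-sparse output controllable system, let $K_s$ be the least $K$ such that all the transfers can be carried out in $K$ steps.

\begin{theorem}\label{th:time}
Let $\Sigma$ be $s$-sparse output controllable. Then:
\begin{enumerate}
\item $K_s$ is the least $K$ such that
\[
\dim\sum_{k\in[K]\setminus T}\im CA^kB\ \ge\ p-s\,|T|\qquad\text{for all }T\subseteq[K];
\]
\item $K_s\le\mu+\lfloor (r-\mu)/s\rfloor$.
\end{enumerate}
Moreover, for all integers $1\le\mu\le r$ and $s\ge1$ there is such a system, with $n=r$ and $C=I$, for which the bound in 2) is attained.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:schedule}, $K_s$ is the least $K$ with $\varrho_s(K)=p$. The first statement is Lemma~\ref{lem:rado} with $H_k=CA^kB$, and the second follows from Theorem~\ref{th:dimension}.

We now construct the extremal system. Write $r-\mu=s\,q+d$ with $0\le d<s$. Let $N$ be the direct sum of $s$ nilpotent Jordan blocks of size $q$. Let $P$ be the cyclic permutation matrix of size $\mu$, and let $v$ be the first coordinate vector of $\R^\mu$. Define
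\[
A=\diag(N,\,P,\,I_d),\qquad B=\diag(I_{sq},\,v,\,I_d),\qquad C=I_r,
\]
where the blocks of size zero are omitted. The pair $(A,B)$ is reachable and has controllability index $\mu$. Since $\dim\ker A\le s$, we have $\kappa=0$, and the system is $s$-sparse output controllable by Theorem~\ref{th:test}.

Let $\sigma$ be a schedule with $\cS_\sigma=\R^r$. Each vector $A^kb_j$ lies in one of the three blocks. At least $s\,q$ nonzero vectors must be selected in the first block, and such vectors occur only at the lags $k<q$. Hence these lags are entirely occupied by channels of the first block. The second block has a single channel, which must be used at $\mu$ different lags, none of them smaller than $q$. The length of $\sigma$ is therefore at least $q+\mu=\mu+\lfloor (r-\mu)/s\rfloor$.
\end{IEEEproof}

\begin{remark}
Let $C=I$, so that $r=n$, and let $s'=\min\{s,\rank B\}$. Since $n-\mu\ge s'-1$, the bound of Theorem~\ref{th:time} never exceeds the bound $n-s'+1$ of \cite{JM}. For fixed $\mu$ and $s$, it grows like $n/s$ instead of $n$. It is not comparable in general with the other bound in \cite{JM}, which involves the minimal polynomial of $A$. Furthermore, $K_s\ge\max\{\mu,n/s\}$, and so
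\[
K_s\ \le\ K^\star\ \le\ \Big(1-\frac1s\Big)\mu+\frac ns\ \le\ \Big(2-\frac1s\Big)K_s .
\]
In this case $\kappa=0$, and the construction of Lemma~\ref{lem:list} by itself gives a schedule whose length is within a factor $2-1/s$ of the minimum.
\end{remark}

Theorem~\ref{th:test} involves $2^\kappa$ inequalities, but there is no need to check them one by one.

\begin{corollary}\label{cor:algorithm}
Let $A$, $B$ and $C$ have rational entries. Then $s$-sparse output controllability can be decided in polynomial time. The least admissible sparsity, the minimum time $K_s$ and a schedule of length $K_s$ that serves all the transfers can be computed in polynomial time whenever they exist.
\end{corollary}

\begin{IEEEproof}
Since $K^\star\le n$, Theorem~\ref{th:dimension} shows that only the values $K\le n$ need to be examined, and we may assume that $s\le m$. For each such pair $(K,s)$, the matrices $CA^kB$ with $k<K$ have polynomial bit size. We apply Theorem~\ref{th:edmonds} to the two matroids in the proof of Lemma~\ref{lem:rado}. Independence in the first is a rank computation, and independence in the second is a count. This yields $\varrho_s(K)$ and a schedule that attains it, and the claims follow from Lemma~\ref{lem:schedule}.
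\end{IEEEproof}

Once the schedule is known, the input for any given transfer is obtained by solving the linear system (\ref{eq:response}).

We close with two variants for which no such algorithm exists unless $\mathrm{P}=\mathrm{NP}$. The reduction adapts the one used in \cite{Natarajan} for sparse solutions of linear equations.

\begin{theorem}\label{th:hard}
For systems with rational entries, it is NP-hard to decide each of the following properties:
\begin{enumerate}
\item for every $x(0)$ there exist $K\ge1$ and a $1$-sparse input such that $y(K)=0$;
\item the output is controllable when the channels are partitioned into groups of three and only one group can be active at each instant.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Given $m$ three-element subsets of $\{1,\dots,3q\}$, it is NP-complete to decide whether $q$ of them cover the whole set \cite{GJ}. We may assume that $m\ge q$.

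For the first property, let $H\in\{0,1\}^{3q\times m}$ be the incidence matrix of the subsets, and let $\mathbf 1\in\R^{3q}$ be the vector of ones. Consider the register (\ref{eq:register}) with cells in $\R^m$, together with a scalar state $w(t+1)=w(t)$, and the output
\[
y=H\,(x_0+\dots+x_{q-1})+w\,\mathbf 1 .
\]
If a cover by $q$ subsets exists, these subsets are disjoint. Applying the value $-w(0)$ to their channels, one per step, gives $y(q)=0$ for every initial state. Conversely, suppose that the output can be driven to zero from the state in which all the cells are zero and $w=1$. Then $\mathbf 1$ is a linear combination of at most $q$ columns of $H$, and the corresponding subsets form a cover.

For the second property, remove $w$, take cells in $\R^{3m}$, and replace each column of $H$ by the three coordinate vectors of its support, which form one group. The argument of Lemma~\ref{lem:schedule} shows that the output is controllable if and only if $q$ groups span $\R^{3q}$. This happens if and only if a cover by $q$ subsets exists.
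\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Survey}
L.~Ballotta, G.~Joseph, W.~Abbas, S.~M.~Fosson, C.~R.~Murthy, M.~Nagahara, A.~Olshevsky, K.~Poe, and R.~Vidal, ``Sparsity in control problems: Recent trends and open challenges,'' arXiv:2610.09787, 2026.

\bibitem{JM}
G.~Joseph and C.~R.~Murthy, ``Controllability of linear dynamical systems under input sparsity constraints,'' \emph{IEEE Trans. Automat. Control}, vol.~66, no.~2, 2021.

\bibitem{BJT}
L.~Ballotta, G.~Joseph, and I.~R.~Thete, ``Pointwise-sparse actuator scheduling for linear systems with controllability guarantee,'' \emph{IEEE Control Systems Letters}, vol.~8, 2024.

\bibitem{KSJM}
K.~P.~V.~S.~Kondapi, C.~Sriram, G.~Joseph, and C.~R.~Murthy, ``Sparse actuator scheduling for discrete-time linear dynamical systems,'' in \emph{Proc. Indian Control Conference}, 2024.

\bibitem{KS}
E.~Kreindler and P.~E.~Sarachik, ``On the concepts of controllability and observability of linear systems,'' \emph{IEEE Trans. Automat. Control}, vol.~9, no.~2, 1964.

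\bibitem{Joseph}
G.~Joseph, ``Output controllability of a linear dynamical system with sparse controls,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~10, no.~1, 2023.

\bibitem{Rado}
R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.

\bibitem{Edmonds}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

\bibitem{Murota}
K.~Murota, \emph{Matrices and Matroids for Systems Analysis}. Springer, 2000.

\bibitem{Luenberger}
D.~G.~Luenberger, ``Canonical forms for linear multivariable systems,'' \emph{IEEE Trans. Automat. Control}, vol.~12, no.~3, 1967.

\bibitem{Graham}
R.~L.~Graham, ``Bounds on multiprocessing timing anomalies,'' \emph{SIAM J. Appl. Math.}, vol.~17, no.~2, 1969.

\bibitem{Schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

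\bibitem{Natarajan}
B.~K.~Natarajan, ``Sparse approximate solutions to linear systems,'' \emph{SIAM J. Comput.}, vol.~24, no.~2, 1995.

\bibitem{GJ}
M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}. Freeman, 1979.

\end{thebibliography}

\end{document}
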